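\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\overline{M}}
\newcommand{\n}{\overline{NE}{}^1}
\newcommand{\s}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\begin{document}
\title[Effective cones via residues]{Effective cones of quotients of
$\M_{0,n}$ via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli space, rational curve, effective cone, isoresidual curve}
\subjclass[2020]{Primary: 14H10; Secondary: 14C20, 14E30}

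\begin{abstract}
Write $X_{n,m}:=\M_{0,n}/\s_{n-m}$. A short proof is given of Rulla's
theorem that boundary divisors generate the effective cone of $X_{n,m}$
for $m\le 2$. It uses curves along which a differential has constant
residues, and is valid in every characteristic. The same curves prove the
statement for $m=3$, where it had been claimed to fail. One explicit curve
shows that it does fail for $m\ge4$ and $n\ge 6$.
\end{abstract}
\maketitle

\section{Introduction}

The most direct way to bound the cone of effective divisors $\n(X)$ of a
projective variety is to find curves through a general point of $X$, since
these meet effective divisors non-negatively. If such a curve misses all
but one of a set of divisors spanning $N^1(X)$, it gives the sign of one
coefficient with no calculation. The purpose of this paper is to apply
this remark to the quotients $X_{n,m}:=\M_{0,n}/\s_{n-m}$, in which only
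the first $m$ marked points keep their labels.

Keel and McKernan \cite{KM} showed that boundary divisors generate
$\n(X_{n,0})$. Keel and Vermeire showed that they do not generate
$\n(\M_{0,n})$ for $n\ge6$ (\cite{Ve}, \cite{HT}). Keel asked where the
change occurs, and the main theorem of Rulla \cite{Ru} states that the
boundary generates $\n(X_{n,m})$ exactly when $m\le2$ or $n\le5$. That
statement needs one correction: it is false for $m=3$, where the proposed
counterexample rests on an incorrect divisor class. We reprove it for
every $m\ne3$, and prove the opposite for $m=3$.

\begin{maintheorem}[$n\ge4$, $0\le m\le n$]
Over an algebraically closed field of any characteristic, $\n(X_{n,m})$ is
generated by boundary divisors if and only if $m\le3$ or $n\le5$.
\end{maintheorem}

The difficult case in \cite{Ru} is $m=2$. The proof there, the only one
we know of, restricts a divisor to smaller spaces $X_{l,1}$ and $X_{l,2}$
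in the boundary. It solves recursions to transport the inequalities
defining their effective cones, and then combines three families of the
resulting inequalities. Here the induction on $n$, the recursions and the
final combination are all replaced by Lemma~\ref{L:residue}, which comes
from one partial fraction expansion. We also need no basis of relations,
no K\"unneth formula and no ramification calculation.

The curves of Lemma~\ref{L:residue} are the \emph{isoresidual curves} of
Chen, Gendron, Prado and Tahar \cite{CGPT}. Over $\mathbb C$, Mullane
\cite[Theorem 1.2]{Mu} showed that they are extremal moving curves, and
used one to prove that $\n(\M_{0,8})$ is not polyhedral. Our contribution
is to notice that they answer Keel's question. The test curves of
\S\ref{S:one} are those of \cite{KM} and \cite[\S5]{Ru}. The passage from
$m=2$ to $m=3$ by restriction to the boundary was used by Fontanari
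\cite{Fo} for F-nef divisors. The divisor of \S\ref{S:counter} was shown
to be extremal by Opie \cite[\S5]{Op}, building on Chen and Coskun
\cite{CC}. None of these results is assumed below: the proof uses only the
facts (F1)--(F3).

The plan is as follows. \S\S\ref{S:notation}--\ref{S:generators} fix
notation and generators for $N^1(X_{n,m})$.

\S\ref{S:counter} gives the counterexamples (Proposition~\ref{P:counter})
and treats $n\le5$.

\S\S\ref{S:one}--\ref{S:two} treat $m\le2$ (Propositions~\ref{P:one} and
\ref{P:two}).

\S\ref{S:three} treats $m=3$ (Proposition~\ref{P:three}) and locates the
error in \cite{Ru}.

\section{Notation, definitions, and standard facts}\label{S:notation}

\begin{notation}
The ground field $K$ is algebraically closed.
\begin{enumerate}
\item $N^1(X)$ is the space of real divisor classes modulo numerical
equivalence $\equiv$, and $\n(X)$ is the closed cone spanned by effective
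divisors.
\item $X_n:=\M_{0,n}$. Its boundary divisors are $D_T=D_{T^c}$, for
$T\subset\{1,\dots,n\}$ with $2\le|T|\le n-2$. Their images are the
boundary divisors of $X_{n,m}$.
\item $A:=\{m+1,\dots,n\}$ and $r:=|A|=n-m$. \emph{Invariant} means
invariant under all permutations of $A$.
\end{enumerate}
\end{notation}

We use the following basic properties of $X_n$ (see \cite{Kn}, \cite{Ke}).

\begin{enumerate}
\item[(F1)] $X_n$ is smooth and projective of dimension $n-3$, and the
$D_T$ span $N^1(X_n)$. For distinct $a,b,c,d$, the divisor
\[
 (ab|cd):=\sum_{a,b\in T,\ c,d\notin T}D_T
\]
is a fibre of the morphism $X_n\to X_4\cong\PP^1$ given by the cross-ratio
of these four points. So its class depends only on the set $\{a,b,c,d\}$.

\item[(F2)] $D_T\cong\M_{0,T\cup\{\bullet\}}\times
\M_{0,T^c\cup\{\bullet\}}$, where $\bullet$ is the node. Its normal bundle
is the tensor product of the two tangent lines at the node. The other
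boundary divisors meeting $D_T$ are the $D_U$ with $U\subsetneq T$ or
$U\subsetneq T^c$, and each restricts to the pull-back of the divisor
$D_U$ of the corresponding factor.

\item[(F3)] Let $\OO$ be the local ring of a closed point on a smooth
curve, with reduction $\OO\to K$ denoted by a bar. Let
$\operatorname{Spec}\OO\to X_n$ send the generic point into $M_{0,n}$. The
closed point maps into $D_T$ if and only if the generic fibre has a
coordinate $z$ in which the marked points $z_1,\dots,z_n$ lie in $\OO$ and
$T=\{i:\bar z_i=0\}$.
\end{enumerate}

To obtain the coordinate in (F3), take the node separating $T$ from $T^c$
in the special fibre, keep the component adjacent to it on the side of
$T^c$, and contract all the others.

\begin{definition}
Let $P(n,m)$ be the statement that every invariant effective divisor on
$X_n$ is numerically equivalent to a non-negative combination of the $D_T$.
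\end{definition}

\begin{remarks}
\begin{enumerate}
\item $P(n,m)$ holds if and only if boundary divisors generate
$\n(X_{n,m})$. To see this, pull back and push forward along the finite
quotient map $X_n\to X_{n,m}$, whose target is $\mathbb Q$-factorial, and
note that a finitely generated cone is closed.
\item $P(n,m)$ implies $P(n,m-1)$, which concerns fewer divisors.
\item It suffices to check $P(n,m)$ for divisors with no boundary component.
\end{enumerate}
\end{remarks}

\section{Generators for $N^1(X_{n,m})$}\label{S:generators}

Let $n\ge5$ and $1\le m\le3$. For $p\le m$, form the orbit sums
\[
 B_j:=\sum_{S\subseteq A,\ |S|=j}D_S,\qquad
 G^p_k:=\sum_{S\subseteq A,\ |S|=k}D_{\{p\}\cup S}.
\]
When $m=3$, also set $H:=\sum_{i\in A}(1i|23)$. By (F1),
\begin{equation}\label{E:H}
 H\equiv\sum_{k=1}^r k\,G^p_k\qquad(p=1,2,3).
\end{equation}

\begin{lemma}\label{L:span}
The invariant part of $N^1(X_n)$ is spanned by the following
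\emph{standard generators}, where $2\le j\le r-1$ and $1\le k\le r-1$:
\[
 B_j\ \ (m=1);\qquad B_j,\ G^1_k\ \ (m=2);\qquad
 B_j,\ G^1_k,\ G^2_k,\ G^3_k,\ H\ \ (m=3).
\]
\end{lemma}

\begin{proof}
For $m=1$ these are all the orbit sums of boundary divisors. For $m\ge2$,
pick distinct $a,b\in A$. The divisor $D_A$ occurs only on the left of the
relation $(ab|12)\equiv(a1|b2)$, so the other $D_T$ span $N^1(X_n)$. By
averaging, their orbit sums span the invariant part. For $m=2$ this is the
list above. For $m=3$, eliminate the $G^p_r$ using \eqref{E:H}.
\end{proof}

\begin{lemma}\label{L:sign}
Let an effective divisor $E$ be numerically equivalent to a combination of
standard generators, and let $Z$ be one of them. Suppose that an
irreducible complete curve $R$ lies in neither $\Supp E$ nor $\Supp Z$,
and that every other standard generator has degree zero on $R$. Then
$Z\cdot R>0$, and the coefficient of $Z$ is non-negative.
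\end{lemma}

\begin{proof}
An invariant ample class has positive degree on $R$, so $Z\cdot R\ne0$ by
Lemma~\ref{L:span}. Hence $Z\cdot R>0$, and the coefficient is
$(E\cdot R)/(Z\cdot R)\ge0$.
\end{proof}

\section{Counterexamples for $n\ge6$ and $m\ge4$}\label{S:counter}

Take $m=4$ and $n\ge6$, so that $r\ge2$. Put the first two marked points
at $0$ and $\infty$, and call the others $x_3,\dots,x_n$. Each ratio
$x_a/x_b$ is a cross-ratio, hence a morphism $X_n\to\PP^1$, and it equals
$1$ on $D_{12}$. Consider the invariant rational function
\begin{equation}\label{E:u}
 u:=\frac{\prod_{j\in A}x_j}{x_3^{\,r-1}x_4}
   =\frac{x_i}{x_4}\prod_{j\in A\setminus\{i\}}\frac{x_j}{x_3}
   \qquad(\text{any } i\in A).
\end{equation}
The divisor of zeros of $u-1$ is $\Lambda+D_{12}$, with $\Lambda$
effective and invariant. Thus $\Lambda\equiv Q-D_{12}$, where $Q$ is the
divisor of poles of $u$.

\begin{observation}
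$\Lambda$ is not in the cone spanned by the $D_T$.
\end{observation}

\begin{proof}
Choose $2r$ distinct constants $a_i,b_i\in K^*$, and set
\[
 x_3=1,\qquad x_i=\frac{1-a_it}{1-b_it}\quad(i\in A),\qquad
 x_4=\prod_{i\in A}x_i .
\]
These functions of $t$ are distinct because $r\ge2$. They define a
morphism $f:\PP^1\to X_n$ whose image meets $M_{0,n}$, so
$\deg f^*D_T\ge0$ for all $T$. At $t=0$ they all equal $1$, so
$f(0)\in D_{12}$ by (F3).

Given $t\in\PP^1$, there is an $i\in A$ such that $x_j(t)\ne0,\infty$ for
all $j\in A\setminus\{i\}$. For this $i$, every factor on the right of
\eqref{E:u} is finite at $f(t)$, so $u$ is regular there. Thus $f$ misses
$Q$, and $\deg f^*\Lambda=-\deg f^*D_{12}<0$.
\end{proof}

So $P(n,4)$ fails, and the Remarks of \S\ref{S:notation} give

\begin{proposition}[$n\ge6$, $m\ge4$]\label{P:counter}
Boundary divisors do not generate $\n(X_{n,m})$. \qed
\end{proposition}

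\begin{remark}
It is classical that $P(n,m)$ holds for $n\le5$ and all $m$. This is clear
for $X_4=\PP^1$. The surface $X_5$ is $\PP^2$ blown up at four general
points. Its boundary classes are the exceptional classes $e_i$ and the
$\ell-e_i-e_j$, where $\ell$ is the class of a line. Any other irreducible
curve meets these non-negatively. After relabelling, its class is
therefore $d\ell-\sum\mu_ie_i$ with $\mu_1\ge\dots\ge\mu_4\ge0$ and
$d\ge\mu_1+\mu_3$. This equals
\begin{multline*}
 \mu_1(\ell-e_1-e_2)+\mu_3(\ell-e_3-e_4)\\
 +(\mu_1-\mu_2)e_2+(\mu_3-\mu_4)e_4+(d-\mu_1-\mu_3)\ell,
\end{multline*}
and $\ell=(\ell-e_1-e_2)+e_1+e_2$.
\end{remark}

\section{The effective cone of $X_{n,1}$}\label{S:one}

The following is the argument of Keel and McKernan.

\begin{lemma}[$n\ge5$, $1\le m\le3$]\label{L:KM}
Let $E$ be an invariant effective divisor with no boundary component,
written in terms of the standard generators. Then the coefficient
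$\beta_j$ of each $B_j$ is non-negative.
\end{lemma}

\begin{proof}
For $3\le j\le r$, choose $S\subseteq A$ with $|S|=j$. Starting from a
general point of $D_S$, slide the node along the component carrying $S$.
This traces a curve $C_j\not\subseteq\Supp E$. (If $m=1$ and $j=r$, slide
the first marked point along a general smooth pointed curve instead.)

By (F2), $C_j$ meets each $D_{S\setminus\{i\}}$, $i\in S$, once, and meets
no other boundary divisor except $D_S$. Also $D_S\cdot C_j=2-j$, the
self-intersection of the diagonal of $\PP^1\times\PP^1$ after $j$ of its
points are blown up. With $\beta_r:=0$, we get
\begin{equation}\label{E:KM}
 0\le E\cdot C_j=j\beta_{j-1}-(j-2)\beta_j\qquad(3\le j\le r).
\end{equation}
Hence $\beta_{r-1},\dots,\beta_2$ are non-negative in turn.
\end{proof}

For $m=1$ there are no other generators, so $P(n,1)$ holds, and with it
$P(n,0)$. The formula in \eqref{E:KM} also shows that the $B_j$ are
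linearly independent. The boundary divisors of $X_{n,0}$ pull back to
multiples of the $B_j+B_{n-j}$, so they are independent too. Thus

\begin{proposition}[$n\ge5$]\label{P:one}
The cones $\n(X_{n,0})$ and $\n(X_{n,1})$ are simplicial, and their edges
are spanned by the boundary divisors. \qed
\end{proposition}

\section{The effective cone of $X_{n,2}$}\label{S:two}

Now $A=\{3,\dots,n\}$ and $r=n-2$.

\begin{lemma}[$n\ge4$, $1\le k\le r-1$]\label{L:residue}
Through a general point of $X_n$ there is an irreducible complete curve
$R_k$ which misses every boundary divisor other than $D_A$ and the
$D_{\{1\}\cup S}$ with $S\subset A$, $|S|=k$.
\end{lemma}

\begin{proof}
A smooth pointed curve $(\PP^1,p_1,\dots,p_n)$ carries a differential
$\omega$, unique up to a scalar, with divisor
\[
 (k-1)p_1+(r-k-1)p_2-\sum_{i\in A}p_i .
\]
Its residues $\rho_i$ ($i\in A$) are non-zero and add up to zero. So they
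define a morphism $\rho$ from $M_{0,n}$ to a hyperplane
$\PP^{r-2}\subset\PP^{r-1}$. With $p_1=0$, $p_2=\infty$ and $p_i=x_i$, we
may take
\[
 \rho_i=\frac{x_i^{k-1}}{\prod_{j\in A\setminus\{i\}}(x_i-x_j)} .
\]
If $\emptyset\ne S\subsetneq A$, then $\sum_{i\in S}\rho_i$ is not
identically zero, since it has a pole along $x_i=x_j$ for $i\in S$ and
$j\in A\setminus S$. Hence the residues $c_i\in K$ at a general point $x$
satisfy
\begin{equation}\label{E:general}
 \sum_{i\in S}c_i\ne0\qquad(\emptyset\ne S\subsetneq A).
\end{equation}
Since $\dim M_{0,n}=r-1$, the fibre of $\rho$ through $x$ contains an
irreducible curve through $x$. Let $R_k$ be its closure in $X_n$.

Suppose that $R_k$ meets $D_T\ne D_A$, labelled so that $2\notin T$. Put
$S:=T\cap A$. Since $2\le|T|\le r$, we have $\emptyset\ne S\subsetneq A$.
Let $\OO$ be the local ring of the normalization of $R_k$ at a point over
$D_T$, and take the coordinate $z$ of (F3). As $\rho$ is constant on
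$R_k$, we can scale $\omega$ on the generic fibre to have residues $c_i$.
The partial fraction expansion of $\omega/dz$ is then
\[
 \sum_{i\in A}\frac{c_i}{z-z_i}
 =\lambda\,\frac{(z-z_1)^{k-1}(z-z_2)^{r-k-1}}{\prod_{i\in A}(z-z_i)},
\]
with $\lambda$ in the fraction field of $\OO$. Clearing denominators shows
that $\lambda\in\OO$, so we may reduce the identity modulo the maximal
ideal.

By \eqref{E:general}, the reduced left side has a simple pole at $z=0$. So
$\bar\lambda\ne0$, and the right side has order $-1$ there. If
$1\notin T$, its order is $-|T|\le-2$, which is impossible. Thus $1\in T$,
its order is $k-1-|S|$, and $|S|=k$.
\end{proof}

Let $n\ge5$, and let $E$ be an invariant effective divisor with no
boundary component. Write
\[
 E\equiv\sum_{j=2}^{r-1}\beta_jB_j+\sum_{k=1}^{r-1}\gamma_kG^1_k .
\]
Lemma~\ref{L:KM} gives $\beta_j\ge0$. Choose $R_k$ through a point of
$M_{0,n}\setminus\Supp E$. It misses every standard generator except
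$G^1_k$, so Lemma~\ref{L:sign} gives $\gamma_k\ge0$. This proves

\begin{proposition}[$n\ge5$]\label{P:two}
Boundary divisors generate $\n(X_{n,2})$. \qed
\end{proposition}

\begin{remark}
The supplementary assertion of \cite[\S7]{Ru} follows as well.
Intersecting with the $C_j$ and $R_k$ shows that the standard generators
are independent. The proof that $\gamma_k\ge0$ applies to every invariant
effective divisor, and so to limits of them. The proof that $\beta_j\ge0$
needs only $E\cdot C_j\ge0$, and the $C_j$ sweep out boundary divisors. So
a class in $\n(X_{n,2})$ whose restriction to each prime divisor $D$ lies
in $\n(D)$ (a ``nem'' class) is in the simplicial cone spanned by the
boundary divisors other than the image of $D_A=D_{12}$.
\end{remark}

\section{The effective cone of $X_{n,3}$}\label{S:three}

Now $A=\{4,\dots,n\}$ and $r=n-3$. Note that $G^1_r=D_{23}$,
$G^2_r=D_{13}$ and $G^3_r=D_{12}$.

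\begin{proposition}[$n\ge5$]\label{P:three}
Boundary divisors generate $\n(X_{n,3})$.
\end{proposition}

\begin{proof}
Let $E$ be an invariant effective divisor with no boundary component, and
write
\[
 E\equiv hH+\sum_{j=2}^{r-1}\beta_jB_j
   +\sum_{p=1}^3\sum_{k=1}^{r-1}\gamma^p_kG^p_k .
\]
Since $H$ is a sum of boundary divisors, it suffices to show that all the
coefficients are non-negative. For the $\beta_j$ this is
Lemma~\ref{L:KM}.

Apply Lemma~\ref{L:residue} to $D_{23}\cong X_{n-1}$, with the node as
second marked point. We get a curve $R_k\subseteq D_{23}$ through a
general point, so lying in neither $\Supp E$ nor $\Supp G^1_k$. By (F2) it
misses all boundary divisors of $X_n$ except $D_{23}$, $D_A$ and the
components of $G^1_k$. In particular $H\cdot R_k=0$, by \eqref{E:H} with
$p=2$. Lemma~\ref{L:sign} now gives $\gamma^1_k\ge0$. By symmetry
$\gamma^2_k,\gamma^3_k\ge0$.

Finally, let $F:=\{y\}\times X_4\subseteq X_{r+1}\times X_4\cong D_A$,
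with $y$ general. Apart from $D_A$, the only boundary divisors it meets
are $D_{12}$, $D_{13}$ and $D_{23}$, once each. So $H\cdot F=r$ by
\eqref{E:H}, and $0\le E\cdot F=rh$.
\end{proof}

This completes the proof of the Theorem.

\begin{example}
In \cite[\S4]{Ru} the Keel--Vermeire divisor $F_\tau\subset X_6$,
$\tau=(12)(34)(56)$, is said to give a counterexample on $X_{6,3}$, and
the claim for larger $n$ is derived from this one. Use the basis $L$,
$E_i=D_{i6}$, $E_{ij}=D_{ij6}$ of \cite[\S3]{HT}, in which
\[
 D_{12}\equiv L-E_3-E_4-E_5-E_{34}-E_{35}-E_{45}.
\]
The expression taken for $F_\tau$ in \cite{Ru} is then
\[
 L-E_1-E_2-E_{13}-E_{14}-E_{23}-E_{24}-E_{45},
\]
whereas by \cite[\S4.2]{HT}
\[
 F_\tau\equiv2L-\sum_{i=1}^5E_i-E_{13}-E_{14}-E_{23}-E_{24}.
\]
With the correct class, the three translates of $F_\tau$ under
permutations of $\{4,5,6\}$ add up to
\[
 6L-3\sum_{i=1}^5E_i-2\sum_{j=3}^5(E_{1j}+E_{2j})
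 \equiv G^1_1+G^2_1+G^3_1+2G^3_2 .
\]
This lies in the boundary cone, as Proposition~\ref{P:three} requires.
\end{example}

\end{document}
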